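# Near-Optimal Online Selection with a Budget of Comparisons and Any Number of Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An employer can rank applicants from the same school for free, but must pay for a test to learn whether an applicant is the best so far across schools. With $K$ schools and $B$ tests, who should be tested, and how well can any strategy do? We give explicit thresholds whose success probability is within a factor $1-O(1/\sqrt B)$ of the optimum over all algorithms, uniformly in the number of groups and their proportions. For fixed groups and growing budget, we also prove that the optimum falls short of $1/e$ by $(1+o(1))\,e^{-K}(K-1)^{B+1}/(B+2)!$.

## 1 Introduction

In the secretary problem, candidates arrive in random order and the goal is to stop at the best one. When all candidates can be compared, the optimal success probability tends to $1/e$ [Lindley, 1961; Dynkin, 1963]. Comparisons between candidates of different backgrounds may, however, be unreliable or expensive. Benomar, Chzhen, Schreuder and Perchet [2024] modeled this by the $(K,B)$-secretary problem. Candidates belong to $K$ groups with proportions $\lambda_1\ge\dots\ge\lambda_K$, and ranks within a group are free. At most $B$ times, the algorithm may ask whether the current candidate is the best so far overall.

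Their main result (Theorem 3.2 there) concerns the single-threshold algorithm. It skips a fraction $\alpha$ of the candidates, then spends its budget on every candidate who is the best so far in their group. Its asymptotic success probability can be written
$$
\mathrm{ST}(\alpha)=\frac{\alpha}{K-1}\,\mathbf E\min(Y,B+1),\qquad Y\sim\mathrm{Poisson}\big((K-1)\log\tfrac1\alpha\big).\tag{1}
$$
They deduce that $\mathrm{ST}(1/e)\ge\frac1e\big(1-\frac{(K-1)^{B+1}}{(B+1)!}\big)$.

Two questions remain. First, (1) ignores the proportions and is at most $(B+1)/(K-1)$, so it is small when groups far outnumber comparisons. Benomar et al. leave open the choice of thresholds for more than two groups. Second, for $B\ge1$, we know of no earlier upper bound below $1/e$ that applies to all algorithms.

### 1.1 Contributions

Let $\mathrm{OPT}$ be the asymptotically optimal success probability among all algorithms, including those that use the whole history.

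In Section 3 we solve a deterministic relaxation, of value $V$, and turn its solution into a threshold algorithm. Its asymptotic success probability $\mathrm{ALG}$ satisfies, for every $K$, every $\lambda$ and every $B\ge2$,
$$
\Big(1-2\sqrt{\tfrac e{B+1}}\Big)V(B+1)\;\le\;\mathrm{ALG}\;\le\;\mathrm{OPT}\;\le\;\Big(1+\tfrac{70\log_2^2(B+1)}{B+1}\Big)V(B+1).
$$
The gain over (1) can be unbounded. If $\lambda_k\propto1/k$ and $B=\lfloor\sqrt K\rfloor$, then (1) tends to $0$ for every threshold, while $\mathrm{ALG}$ and $\mathrm{OPT}$ both tend to $1/4$.

In Section 4 we fix the groups and let the budget grow. We determine the gap $1/e-\mathrm{OPT}$, including its leading constant. In particular, no algorithm improves on factorial convergence.

### 1.2 Related work

**Incomparable groups.** Correa et al. [2021] introduced the multi-color secretary problem, which allows no comparisons between groups, and found an asymptotically optimal algorithm with one threshold per group. Garrod and Morris [2013] and Ramsey et al. [2026] study disjoint chains, where the maximum of any chain counts as a success. The closest work is that of Benomar et al. [2024], from which we take the model, the class of dynamic-threshold algorithms and formula (1). For two groups, they also study double thresholds and memory-less algorithms.

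**Limited queries.** Liu et al. [2021] allow queries on whether the current candidate is the best of the entire sequence. Soto and Valdevenito [2026] allow ordinal queries about unseen candidates. Those queries reveal information about the future, whereas ours concern only the past.

**Online allocation of a budget.** Comparison with a deterministic relaxation is a standard method [Gallego and van Ryzin, 1994]. Alaei [2011] showed how to enforce a capacity $B$ online while losing a fraction $O(1/\sqrt B)$. Our rule for pacing comparisons is that of Dinev and Weinberg [2023], and we analyze it by a Poisson version of their random-walk argument. The additional difficulty here is that each comparison changes the conditional law of later observations.

## 2 Formal problem

There are $N$ candidates and $K\ge2$ groups $G^1,\dots,G^K$. Candidate $t$ has a hidden value $x_t$, uniform on $[0,1]$, and a group $g_t$ with $\mathbf P(g_t=k)=\lambda_k>0$. All these variables are independent. Let $R_t$ be the rank of $x_t$ among $x_{1:t}=\{x_1,\dots,x_t\}$, and $r_t$ its rank among those in its own group, with rank $1$ for the largest.

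At step $t$, the algorithm observes $(g_t,r_t)$. It may pay one unit of its budget $B$ for a *comparison*, which reveals whether $R_t=1$. It then either skips the candidate or stops. It succeeds if it stops at the largest of the $N$ values.

Let $\mathrm{OPT}_N$ be the largest success probability, and $\mathrm{OPT}=\limsup_N\mathrm{OPT}_N$. The limit in $N$ is always taken first.

### 2.1 Additional notation

Write $n=B+1$ and $\Lambda_m=\sum_{k\le\min(m,K)}\lambda_k$. For $A\subseteq[K]$, write $\lambda(A)=\sum_{k\in A}\lambda_k$. Candidate $t$ is an *in-group record* if $r_t=1$, and an *overall record* if $R_t=1$. The stopping time is $\tau$, with $\tau=\infty$ if nobody is selected. A *probe* is a step at which the algorithm compares, stops, or does both. There are at most $n$ probes.

For upper bounds, we may assume that the algorithm is deterministic and probes only in-group records. On histories of probability zero we let it skip. Let $\mathcal H_t$ be generated by $(g_s,r_s)_{s\le t}$ and the answers received up to step $t$.

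A *dynamic-threshold* (DT) algorithm is specified by numbers $\alpha_{k,b}\in[0,1]$. With remaining budget $b$, it probes candidate $t$ when $r_t=1$ and $t\ge\lfloor\alpha_{g_t,b}N\rfloor$. If $b>0$, it compares and stops on a positive answer. If $b=0$, it stops.

## 3 Dynamic thresholds for $K$ groups

### 3.1 A deterministic relaxation

Rescale time to $[0,1]$, and suppose that the in-group records of $G^k$ are compared from time $\alpha_k\in(0,1]$ onward, with no budget limit. Define
$$
a_\alpha(w)=\prod_k\min\Big(1,\frac{\alpha_k}w\Big)^{\lambda_k},\qquad
\Phi(\alpha)=\sum_k\lambda_k\int_{\alpha_k}^1a_\alpha(w)\,dw,\qquad
\mathrm{cost}(\alpha)=\sum_k\log\frac1{\alpha_k}.
$$
These are the probability of not stopping before $w$, the success probability, and the expected number of in-group records arriving after their thresholds. Set
$$
V(c)=\max\{\Phi(\alpha):\mathrm{cost}(\alpha)\le c\}.
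$$

This program is solved by a one-parameter family. For $X>0$, let
$$
\psi(z)=\sum_k(\lambda_kz-1)^+,\qquad p_X(z)=z+\psi(X)-\psi(z),\qquad
\alpha_k(X)=\exp\Big(-\int_{\min(X,1/\lambda_k)}^X\frac{dz}{p_X(z)}\Big).\tag{2}
$$
The integrals are elementary, since $p_X$ is piecewise affine. Groups with $\lambda_k\le1/X$ are ignored, and larger groups have earlier thresholds.

**Lemma 3.1.** *For $c\ge K$ we have $V(c)=1/e$. For $0<c<K$, there is $X$ such that $\alpha=\alpha(X)$ has cost $c$, and then:*

1. *$\Phi(\alpha)=V(c)$, and $a_\alpha\ge1/e$ on $[0,1]$;*
2. *for some $\mu\in(0,V(c)/c]$, every $\alpha'$ satisfies $\Phi(\alpha')-\mu\,\mathrm{cost}(\alpha')\le V(c)-\mu c$.*

*Moreover, $\Lambda_m/e\le V(m)\le\Lambda_m$ for every integer $m\ge1$.*

### 3.2 Paced-threshold algorithm

Let $B\ge2$. If $K\le n$, our algorithm is the single-threshold algorithm with threshold $1/e$. If $K>n$, it is defined as follows.

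1. Set $d=\lceil\sqrt{en}\,\rceil$.
2. By bisection on $X$, find $\alpha=\alpha(X)$ of cost $n+1-d$. Let $C(w)=\sum_k\log^+(w/\alpha_k)$.
3. Run the DT algorithm with thresholds
$$
\alpha_{k,b}=\max\big(\alpha_k,\ \min\{w\in[0,1]:C(w)\ge n-d-b\}\big).
$$

The last step keeps the number of probes made by time $w$ at most $d+C(w)$.

**Theorem 3.2.** *For all $K$, $\lambda$ and $B\ge2$, the success probability of this algorithm has a limit $\mathrm{ALG}$ as $N\to\infty$, and*
$$
\mathrm{ALG}\ge\big(1-2\sqrt{e/n}\big)V(n).
$$

### 3.3 Upper bound for all algorithms

The relaxation charges every monitored group about $1/t$ comparisons at step $t$. An algorithm with memory might pay less, by finding groups whose records are unusually rare. We show that past answers can identify only a few such groups.

Fix $q_1,\dots,q_K\in(0,1]$, and call a candidate of $G^k$ *marked* if its value exceeds $1-q_k$. The *$k$-blind answer* to a comparison at step $s$ is negative if $x_s$ is a marked candidate of $G^k$. Otherwise, it is the answer obtained after deleting the marked candidates of $G^k$. Let $L_t$ be the set of $k$ for which some answer received before step $t$ differs from the $k$-blind answer. Finally, let
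$$
\pi_{k,t}=\mathbf P(g_t=k,\ r_t=1\mid\mathcal H_{t-1}),\qquad \Delta_{k,t}=(1-t\pi_{k,t})^+ .
$$

**Lemma 3.3.** *If $t\lambda_kq_k\ge1$, there is a random variable $\zeta_{k,t}\ge0$ with $\mathbf E\zeta_{k,t}\le2/\sqrt{t\lambda_kq_k}$ such that*
$$
\Delta_{k,t}\le\mathbf E\big[\mathbf 1(k\in L_t)+\zeta_{k,t}\mid\mathcal H_{t-1}\big].
$$

The proof uses Harris's inequality: learning that a group has affected no answer can only make its current best easier to beat. Combining this with the multiplier $\mu$ of Lemma 3.1 gives the upper bound.

**Theorem 3.4.** *For all $K$, $\lambda$ and $B\ge1$,*
$$
\mathrm{OPT}\le\Big(1+\frac{70\log_2^2n}{n}\Big)V(n).
$$
*Consequently $\mathrm{ALG}\ge(1-O(1/\sqrt B))\,\mathrm{OPT}$, with a universal implied constant.*

**Corollary 3.5.**

1. *For all $K$, $\lambda$ and $B\ge0$, $\mathrm{OPT}=\Theta(\Lambda_{B+1})$, with universal constants.*
2. *If $\lambda_k=1/K$ for all $k$, then $\mathrm{OPT}=(1+O(n^{-1/2}))\,\kappa e^{-\kappa}$, where $\kappa=\min(1,n/K)$.*
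3. *If $\lambda_k\propto1/k$ and $B=\lfloor K^\theta\rfloor$ with $0<\theta<1$, then $\mathrm{ALG}$ and $\mathrm{OPT}$ tend to $\theta^{1/(1-\theta)}$ as $K\to\infty$.*

For many equal groups, a budget $(1-o(1))K$ is thus necessary and sufficient to approach $1/e$. In the third case, both (1) and the guarantee $\lambda_1/e$ from using only the largest group tend to zero.

## 4 The case of a large budget

When $B$ is much larger than $K$, the error terms above exceed the distance from $\mathrm{OPT}$ to $1/e$. A different argument determines that distance.

**Theorem 4.1.** *Fix $K\ge2$ and $\lambda$. As $B\to\infty$,*
$$
\frac1e-\mathrm{OPT}=(1+o(1))\,\frac{e^{-K}(K-1)^{B+1}}{(B+2)!}.
$$

Formula (1) shows that the single-threshold algorithm attains this gap. The new part is that no algorithm does better. We consider instances in which the first $B+1$ in-group records after time $1/e$ all fail to be overall records. To get past them, an algorithm must skip one without comparing. We show that this loses more, on the instances where the skipped candidate is an overall record, than it can save.

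## 5 Conclusion and future work

For any number of groups and any proportions, explicit dynamic thresholds are asymptotically optimal among all algorithms as the budget grows. Our constants are not optimized. For small budgets we determine the optimum only up to a constant factor, and its exact value remains open. We also leave open whether other DT thresholds have relative error $o(1/\sqrt B)$, and we do not treat the variant in which each pairwise comparison is charged.

## A Preliminaries

We use the standard Poisson representation of records. Let $\Pi$ be a Poisson process of points $(w,y,k)\in(0,1)\times(0,\infty)\times[K]$ with intensity $\lambda_k\,dw\,dy$. The coordinates are time, height and group, and lower points are better. Let $y_{(N+1)}$ be the $(N+1)$-th smallest height. The $N$ lowest points, listed by time and given values $x=1-y/y_{(N+1)}$, form an instance of our problem.

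A point of this instance is an in-group or overall record exactly when it is one in $\Pi$. Almost surely, $\Pi$ has finitely many records after any positive time, and a point at time $w$ arrives at step $wN+o(N)$. Hence the success probability of a DT algorithm with positive thresholds converges to its success probability on $\Pi$.

The record times of a homogeneous planar Poisson process form a Poisson process of intensity $dw/w$ [Resnick, 1987, Chapter 4]. This applies independently to each group. It also applies to the overall records, whose groups are i.i.d. with law $\lambda$ and independent of their times.

**Lemma A.1.** *Given that the in-group record times of $G^k$ in $[1/e,1]$ are $w_1<\dots<w_j$, the height of the $i$-th has mean at most $e(j-i+1)/\lambda_k$.*

*Proof.* Let $y_0$ be the lowest height in $G^k$ before $1/e$, and $y_1>\dots>y_j$ the record heights. Put $w_{j+1}=1$ and $y_{j+1}=0$. The region below the record staircase contains no point of $G^k$, so the conditional density of the heights is proportional to
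$$
\exp\Big(-\lambda_k\sum_{l=0}^jw_{l+1}(y_l-y_{l+1})\Big).
$$
The gaps $y_l-y_{l+1}$ are therefore exponential with rates at least $\lambda_k/e$, and $y_i$ is a sum of $j-i+1$ of them. ∎

**Lemma A.2.** *Fix $\varepsilon>0$ and $N_0$. For all large $N$, some algorithm makes no probe in the first $N_0$ steps and succeeds with probability at least $\mathrm{OPT}_N-\varepsilon$.*

*Proof.* The empirical quantile of a fixed candidate within its group is observable for free, and converges almost surely to its value. Let $M=\lceil3n/\varepsilon\rceil$. We can thus choose $N_0<N_1<\dots<N_M$, independent of $N$, so that at step $N_{i+1}$ the total order of the first $N_i$ candidates can be guessed with error probability at most $\varepsilon/3$.

For some $i<M$, an optimal algorithm probes in $(N_i,N_{i+1}]$ with probability at most $n/M\le\varepsilon/3$. The new algorithm skips the first $N_{i+1}$ candidates. It then replays the optimal algorithm, answering comparisons in the first $N_i$ steps from the guessed order. If the replay stops, or probes in $(N_i,N_{i+1}]$, it gives up. Otherwise it continues from the state reached. The loss is at most $2\varepsilon/3+N_M/N$. ∎

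## B The relaxation and the paced-threshold algorithm

### B.1 Proof of Lemma 3.1

Write $a=a_\alpha$ and $\ell_k=\log(1/\alpha_k)$. Since $-wa'(w)=a(w)\sum_k\lambda_k\mathbf 1(w>\alpha_k)$, integration by parts and then differentiation give
$$
\Phi(\alpha)=\int_0^1a(w)\,dw-a(1),\qquad
\frac{\partial\Phi}{\partial\ell_k}=\lambda_kD(\alpha_k),\quad\text{where }D(w)=a(1)-\int_w^1a.\tag{3}
$$

**Form of the maximizers.** Fix $\mu>0$. As $0\le\Phi\le1$, the function $\Phi-\mu\,\mathrm{cost}$ has a maximizer $\alpha$. The function $z(w)=D(w)/\mu$ is strictly increasing. Put $X=z(1)=a(1)/\mu$.

The first-order conditions are $\lambda_kz(\alpha_k)=1$ if $\alpha_k<1$, and $\lambda_kX\le1$ if $\alpha_k=1$. Thus $z(\alpha_k)=\min(X,1/\lambda_k)$, and almost everywhere
$$
(wa)'=a\,(1-\psi'(z))=\mu\,(p_X(z))'.
$$
Both $wa(w)$ and $\mu p_X(z(w))$ equal $\mu X$ at $w=1$, so they coincide. Therefore $wz'=p_X(z)$. Integrating $dw/w=dz/p_X(z)$ from $\alpha_k$ to $1$ gives
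$$
\alpha=\alpha(X),\qquad \mu=\mu(X):=a_{\alpha(X)}(1)/X.
$$

**Uniqueness.** The functions $\alpha(X)$ and $\mu(X)$ are continuous, because $p_X(z)\ge z\ge1$ on every nonempty range of integration in (2). We claim that $\mu(X)$ is strictly decreasing. For $X\le1/\lambda_1$ it equals $1/X$.

For $X>1/\lambda_1$, the function $p_X$ is concave and nondecreasing on $[0,X]$, with $p_X(0)=\psi(X)>0$ and $p_X(X)=X$. By (2),
$$
-\log a_{\alpha(X)}(1)=\int_0^X\frac{\psi'(z)}{p_X(z)}\,dz\le\frac{\psi(X)}{p_X(0)}=1.\tag{4}
$$
Substituting $\psi'=1-p_X'$ gives $-\log\mu(X)=\int_0^Xdz/p_X+\log\psi(X)$. Outside finitely many points, the derivative of this expression is
$$
\frac1X+\psi'(X)\Big(\frac1{\psi(X)}-\int_0^X\frac{dz}{p_X(z)^2}\Big).
$$
Since $p_X$ lies above its chord, the last integral is at most $X/(p_X(0)p_X(X))=1/\psi(X)$. This proves the claim. It follows that, for every $X$, the vector $\alpha(X)$ maximizes $\Phi-\mu(X)\,\mathrm{cost}$.

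**Conclusion.** On $[0,X]$ we have $X-K\le p_X\le X$. Hence $\alpha_k(X)\to1/e$ and $\mu(X)\to0$ as $X\to\infty$. Passing to the limit in the maximizing property gives $\Phi\le\Phi(1/e,\dots,1/e)=1/e$, so $V(c)=1/e$ for $c\ge K$.

By continuity, the cost of $\alpha(X)$ takes every value $c\in(0,K)$. The maximizing property gives $\Phi(\alpha(X))=V(c)$ and the inequality in item 2. Taking $\alpha'=(1,\dots,1)$ there gives $\mu\le V(c)/c$. The bound $a_\alpha\ge1/e$ follows from (4).

Finally, give threshold $1/e$ to the groups $k\le m$ and threshold $1$ to the others. Then $a(w)\ge1/(ew)$ on $[1/e,1]$, so $V(m)\ge\Lambda_m/e$. Conversely, if $\mathrm{cost}(\alpha)\le m$, the numbers $1-\alpha_k\in[0,1]$ sum to at most $m$. Thus $\Phi(\alpha)\le\sum_k\lambda_k(1-\alpha_k)\le\Lambda_m$. ∎

### B.2 Proof of Theorem 3.2

Suppose first that $K\le n$. The function $c\mapsto\mathbf E\min(\mathrm{Poisson}(c),n)$ is concave and vanishes at $0$. By (1),
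$$
e\,\mathrm{ST}(1/e)\ge\frac{\mathbf E\min(\mathrm{Poisson}(n),n)}n\ge1-\frac1{2\sqrt n}.
$$
This suffices, because $V(n)=1/e$.

Now let $K>n$, and work on $\Pi$. Call an in-group record of $G^k$ *eligible* if it arrives after $\alpha_k$. The number of eligible records up to time $w$ is $Y(C(w))$, where $Y$ is a unit-rate Poisson process.

Let $j(w)$ count the probes made up to $w$ when every answer is replaced by a negative one. It increases at an eligible record exactly when its current value is below $d+\lfloor C(w)\rfloor$. For $w<1$ we have $j(w)\le d+\lfloor C(w)\rfloor\le n$. Call $w$ *blocked* if $j(w)=d+\lfloor C(w)\rfloor$.

Fix $w<1$ and write $C=C(w)$. If $w$ is blocked, then for all $q\in[0,C]$,
$$
Y(C)-Y(C-q)\ge\lfloor C\rfloor-\lfloor C-q\rfloor>q-1,\qquad\text{and}\qquad Y(C)>d+C-1.
$$
So the process $M_q=1-q+Y(C)-Y(C-q)$ stays positive and ends above $d$. It is a compensated Poisson process started at $1$, with no downward jumps. Stopped at zero, it is a nonnegative martingale of mean $1$. Hence $\mathbf P(w\text{ is blocked})\le1/d$.

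The lowest point of $\Pi$ has a uniform time $w$ and an independent group $k$. The other points, shifted down by its height, form an independent copy of $\Pi$. The algorithm succeeds if $w>\alpha_k$ and, in that copy, $w$ is not blocked and no eligible overall record precedes $w$. The last event has probability $a_\alpha(w)\ge1/e$. Therefore
$$
\mathrm{ALG}\ge\sum_k\lambda_k\int_{\alpha_k}^1\Big(a_\alpha(w)-\frac1d\Big)dw\ge\Big(1-\frac ed\Big)V(n+1-d).
$$
Item 2 of Lemma 3.1 gives $V(n)\le nV(c)/c$ for $0<c\le n$. Thus
$$
\frac{\mathrm{ALG}}{V(n)}\ge1-\frac ed-\frac{d-1}n\ge1-2\sqrt{e/n}.\qquad∎
$$

## C Upper bound for all algorithms

### C.1 Proof of Lemma 3.3

Let $I$ be the set of steps $s<t$ holding a marked candidate of $G^k$, and let $\nu=|I|$. Let $\mathcal G$ be generated by $g_1,\dots,g_{t-1}$, the set $I$, the values $x_s$ for $s<t$ outside $I$, and the relative order of $(x_s)_{s\in I}$. Given $\mathcal G$, the values on $I$ are the order statistics, in a prescribed order, of independent uniform variables $U_1,\dots,U_\nu$ on $(1-q_k,1)$. Each is a nondecreasing function of $U$.

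Consider the *blind run*, in which the algorithm receives the $k$-blind answers. Up to step $t-1$ it is $\mathcal G$-measurable. The actual and blind runs agree until an answer differs. Hence $\mathcal D=\{k\notin L_t\}$ is the event that the true and blind answers agree at every comparison of the blind run before $t$.

At such a step $s$, the answers differ in exactly two cases:

- $s\in I$, and $x_s$ is the largest value so far on $I$ and exceeds all earlier values outside $I$;
- $s\notin I$, and $x_s$ is the largest value so far outside $I$ but some earlier value on $I$ exceeds it.

Given $\mathcal G$, both events are increasing in $U$. So $\mathbf 1_{\mathcal D}$ is nonincreasing in $U$.

Let $M=\max(1-q_k,U_1,\dots,U_\nu)$. Harris's inequality [Harris, 1960] states that two bounded nonincreasing functions of independent variables have nonnegative covariance. It gives
$$
\mathbf E[\mathbf 1_{\mathcal D}(1-M)\mid\mathcal G]\ge\mathbf P(\mathcal D\mid\mathcal G)\,\frac{q_k}{\nu+1}.
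$$
For $H\in\mathcal H_{t-1}$, let $\tilde H\in\mathcal G$ be the corresponding event for the blind run, so that $H\cap\mathcal D=\tilde H\cap\mathcal D$. If $g_t=k$ and $x_t>M$, then $r_t=1$. Therefore
$$
\mathbf P(H,\ g_t=k,\ r_t=1)\ge\lambda_k\mathbf E[\mathbf 1_{\tilde H}\mathbf 1_{\mathcal D}(1-M)]\ge\mathbf E\Big[\mathbf 1_H\mathbf 1_{\mathcal D}\frac{\lambda_kq_k}{\nu+1}\Big].
$$
With $m=t\lambda_kq_k$, this says that $t\pi_{k,t}\ge\mathbf E[\mathbf 1_{\mathcal D}\,m/(\nu+1)\mid\mathcal H_{t-1}]$. The claimed inequality follows with $\zeta_{k,t}=(1-m/(\nu+1))^+$. Since $\nu$ is binomial with mean at most $m$,
$$
\mathbf E\zeta_{k,t}\le\frac{\mathbf E(\nu+1-m)^+}m\le\frac{1+\sqrt m}m\le\frac2{\sqrt m}.\qquad∎
$$

### C.2 Proof of Theorem 3.4

If $K\le n$, the classical bound $\mathrm{OPT}\le1/e=V(n)$ suffices. Assume $K>n$. Let $\mu$ be given by Lemma 3.1 for $c=n$, and put $\Gamma=V(n)-\mu n\ge0$. In this proof, $o(1)$ refers to $N\to\infty$ and is uniform in $t$.

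Fix $\varepsilon>0$. Choose $N_0$ so that, with probability at least $1-\varepsilon$, all empirical group proportions are at most $2\lambda_1$ at all steps after $N_0$. By Lemma A.2, it suffices to bound the success probability of an algorithm that makes no probe up to $N_0$, and then let $\varepsilon\to0$.

**Step 1: near records.** Call an in-group record a *near record* if all earlier better candidates, if any, lie in a single group. Let $\mathcal E$ be the event that a near record is probed. We claim that
$$
\mathbf P(\mathcal E)\le6n\lambda_1+\varepsilon.\tag{5}
$$
We may assume $\lambda_1\le1/4$. Up to its first probe of a near record, the algorithm follows the run in which all answers are negative. That run makes at most $n$ probes, at stopping times of the sequence $(g_s,r_s)$.

Given this sequence up to a probe, all interleavings of the groups are equally likely. Let $j$ be the probed group and $\hat\lambda$ the empirical proportions. If all of them are at most $2\lambda_1$, the maximum of group $j$ is first or second among the group maxima with probability
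$$
\hat\lambda_j+\sum_{k\ne j}\frac{\hat\lambda_k\hat\lambda_j}{1-\hat\lambda_k}\le3\hat\lambda_j\le6\lambda_1.
$$
A union bound proves (5).

**Step 2: heavy and light groups.** Let $T=\lceil N/n^2\rceil$. Call $k$ *heavy* if $\lambda_k>n^{-3}$, and *light* otherwise. We use Lemma 3.3 with $q_k=n^{15}/N$ for heavy groups and $q_k=1$ for light groups.

If the answer at step $s$ differs from the $k$-blind answer, then $x_s$ is a near record and the best of $x_{1:s}$ is a marked candidate of $G^k$. Hence $|L_t|\le n\mathbf 1_{\mathcal E}$. For $t\ge T$, Lemma 3.3 gives
$$
\sum_{k\text{ light}}\lambda_k\mathbf E\Delta_{k,t}\le n^{-2}\mathbf P(\mathcal E)+o(1).\tag{6}
$$

The number of heavy groups in $L_t$ is at most the number $J$ of overall records with value above $1-n^{15}/N$. Given that $m$ values exceed this level, their record indicators are independent with means $1,\frac12,\dots,\frac1m$, so $2^J$ has mean $m+1$. Thus $\mathbf E2^J=1+n^{15}$.

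Let $Z$ be $\mathcal H_{t-1}$-measurable, with $0\le Z\le2n^2$ and $\mathbf EZ\le1$. Since $J\le17\log_2n+2^Jn^{-17}$, we have $\mathbf E[ZJ]\le17\log_2n+4$. There are at most $n^3$ heavy groups, each with $\mathbf E\zeta_{k,t}\le2n^{-5}$ for $t\ge T$. Lemma 3.3 therefore gives
$$
\mathbf E\Big[Z\sum_{k\text{ heavy}}\Delta_{k,t}\Big]\le17\log_2n+8.\tag{7}
$$

**Step 3: the control defined by the algorithm.** Let $A_t$ be the set of $k$ such that the algorithm would stop at $t$ if $g_t=k$ and $R_t=1$, with $A_t=\emptyset$ if $\tau<t$. This set is $\mathcal H_{t-1}$-measurable. Since $(g_t,R_t)$ is independent of $\mathcal H_{t-1}$,
$$
\mathbf P(\text{success})=\sum_t\frac tN\,\mathbf P(\tau=t,R_t=1)=\frac1N\sum_t\mathbf E\lambda(A_t).
$$
For $t\ge T$, set $u_{k,t}=\mathbf 1(k\in A_t)$ for heavy $k$, and $u_{k,t}=\mathbf 1(k\in A_t)(1-\Delta_{k,t})$ for light $k$. Write $h_t=\sum_k\lambda_ku_{k,t}$ and $|u_t|=\sum_ku_{k,t}$. The steps before $T$ contribute at most $n^{-2}\mathbf P(\mathcal E)$ to the success probability. By (5) and (6),
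$$
\mathbf P(\text{success})\le\frac1N\sum_{t\ge T}\mathbf Eh_t+\frac{12\lambda_1}n+\varepsilon+o(1).\tag{8}
$$

Define
$$
a_t=\exp\Big(-\sum_{s=T}^{t-1}\frac{h_s}s\Big),\qquad Z_t=\frac{\mathbf 1(\tau\ge t)}{a_t}.
$$
Given $\mathcal H_{t-1}$, the algorithm stops at $t$ with probability at least $\lambda(A_t)/t\ge h_t/t$. Hence $\mathbf E[Z_{t+1}\mid\mathcal H_{t-1}]\le Z_t$, and $\mathbf EZ_t\le1$. Also $Z_t\le2n^2$ for large $N$, so (7) applies to $Z_t$.

**Step 4: comparison with the relaxation.** Let $u:[0,1]\to[0,1]^K$ be measurable and vanish near $0$. Put $a_u(w)=\exp(-\int_0^w\lambda\cdot u(s)\,ds/s)$, and define $\alpha'$ by $\log(1/\alpha'_k)=\int_0^1u_k(s)\,ds/s$. Since $0\le u_k\le1$,
$$
\int_0^wu_k(s)\,\frac{ds}s\ge\log^+(w/\alpha_k').
$$
So $a_u\le a_{\alpha'}$, with equality at $1$. Integration by parts, (3) and Lemma 3.1 give
$$
\int_0^1\Big(a_u\,\lambda\cdot u-\mu\frac{|u|}w\Big)dw=\int_0^1a_u-a_u(1)-\mu\,\mathrm{cost}(\alpha')\le\Gamma.
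$$

Let $\xi_t=a_th_t/N-\mu|u_t|/t$. Each partial sum $\sum_{s=T}^t\xi_s$ is a Riemann sum for this integral, with the control equal to $u_s$ on $((s-1)/N,s/N]$ for $T\le s\le t$, and zero elsewhere. The error is $O(1/N)$ uniformly over controls. All partial sums are therefore bounded by a deterministic $\Gamma_N=\Gamma+o(1)$.

The process $W_t=Z_t(\Gamma_N-\sum_{s=T}^{t-1}\xi_s)$ is nonnegative and satisfies $\mathbf E[W_{t+1}\mid\mathcal H_{t-1}]\le W_t-Z_t\xi_t$. Summing over $t$, and using $Z_ta_th_t=h_t$, we obtain
$$
\frac1N\sum_{t\ge T}\mathbf Eh_t\le\Gamma+\mu\sum_{t\ge T}\frac{\mathbf E[Z_t|u_t|]}t+o(1).\tag{9}
$$

**Step 5: the budget.** Let $n_t\ge0$ be $n$ minus the number of probes before $t$. Let $f_t=\sum_{k\in A_t}(\pi_{k,t}-\lambda_k/t)$. This is the conditional probability that $g_t\in A_t$, $r_t=1$ and $R_t\ne1$, in which case step $t$ is a probe. Hence
$$
\mathbf E[Z_{t+1}n_{t+1}\mid\mathcal H_{t-1}]\le Z_te^{h_t/t}\Big(\big(1-\tfrac{\lambda(A_t)}t\big)n_t-f_t\Big)\le Z_t(n_t-f_t).
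$$
It follows that $\sum_{t\ge T}\mathbf E[Z_tf_t]\le n$. Since $1-\Delta_{k,t}\le t\pi_{k,t}$,
$$
\frac{|u_t|}t\le f_t+\frac1t\Big(1+\sum_{k\text{ heavy}}\Delta_{k,t}\Big).
$$
By (7) and $\sum_{t=T}^N1/t=2\log n+o(1)$, the sum on the right of (9) is at most $n+2\log n\,(17\log_2n+9)+o(1)$.

Now combine (8) and (9) with $\Gamma+\mu n=V(n)$, $\mu\le V(n)/n$ and $\lambda_1\le eV(n)$. We get
$$
\mathrm{OPT}\le V(n)\Big(1+\frac{2\log n\,(17\log_2n+9)+12e}n\Big).
$$
For $n\ge2$, the numerator is at most $70\log_2^2n$. ∎

### C.3 Proof of Corollary 3.5

For large $n$, item 1 follows from Theorems 3.2 and 3.4 and the bounds $\Lambda_n/e\le V(n)\le\Lambda_n$. For bounded $n$, the upper bound follows from Theorem 3.4 and monotonicity in $B$. The lower bound follows by applying the classical rule to $G^1$ alone, which gives $\lambda_1/e\ge\Lambda_n/(en)$.

For item 2, the thresholds (2) are all equal, so $V(n)=\kappa e^{-\kappa}$.

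For item 3, give a common threshold $\beta$ to groups of total proportion $s<1$, and ignore the others. Then $\Phi=s(\beta^s-\beta)/(1-s)$. Its maximum over $\beta$ is $s^{1/(1-s)}$, attained at $\beta=s^{1/(1-s)}$. For the lower bound, take $\beta=\theta^{1/(1-\theta)}$ on the first $\lfloor n/\log(1/\beta)\rfloor$ groups, whose total proportion tends to $\theta$.

For the upper bound, let $\mathrm{cost}(\alpha)\le n$. Since $|D|\le1$ in (3), resetting $\alpha_k=1$ for $k>n$ changes $\Phi$ by at most $n\lambda_n=O(1/\log K)$. After this change, $a(w)\le\min(1,a(1)w^{-\Lambda_n})$. The right side is the function $a$ of a common threshold on the first $n$ groups, with the same value at $1$. By (3), $V(n)\le\Lambda_n^{1/(1-\Lambda_n)}+o(1)$, and $\Lambda_n\to\theta$. ∎

## D Proof of Theorem 4.1

Put $\delta_n=e^{-K}(K-1)^n/(n+1)!$. By (1),
$$
\frac1e-\mathrm{ST}(1/e)=\frac{e^{-K}}{K-1}\sum_{j>n}(j-n)\frac{(K-1)^j}{j!}=(1+o(1))\delta_n.
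$$
It remains to prove the matching lower bound on the gap. Throughout, $n$ is large, and $N$ is large in terms of $n$.

**Step 1: decomposition of the loss.** Let $Q_t=\frac tN\mathbf 1(R_t=1)$. The classical continuation values are defined by $v_N=0$ and $v_{t-1}=\mathbf E\max(Q_t,v_t)$. They are nonincreasing and satisfy $v_t\le1-t/N$. Moreover $v_t-v(t/N)\to0$ uniformly, where $v(w)=1/e$ for $w\le1/e$ and $v(w)=w\log(1/w)$ otherwise.

For any algorithm, $Q_t$ is independent of $\{\tau\ge t\}$, so $v_{t-1}\mathbf P(\tau\ge t)=\mathbf E[\max(Q_t,v_t);\tau\ge t]$. Summing over $t$ gives the usual dynamic-programming identity
$$
v_0-\mathbf P(\text{success})=\mathbf E[(v_\tau-Q_\tau)^+;\tau\le N]+\sum_t\Big(\frac tN-v_t\Big)^+\mathbf P(\tau>t,R_t=1).\tag{10}
$$

**Step 2: a bad event.** Let $T=\lceil N/e\rceil$, $\eta=n^{-3/4}$ and $m=\lceil n^{1/5}\rceil$. Let $\sigma_1<\sigma_2<\dots$ be the steps $t\ge T$ with $r_t=1$. Put $\rho_t=n^2$ for $t\le(1-\eta)N$, and $\rho_t=n^{1/2}$ otherwise.

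Let $\mathcal B$ be the event that $\sigma_1,\dots,\sigma_n$ exist, none of them is an overall record, and the following hold:

- **(a)** there is no overall record in $[T-Nn^{-1/2},T)$, and $\sigma_1\ge T+Nn^{-2}$;
- **(b)** at least $m$ of $\sigma_1,\dots,\sigma_n$ exceed $(1-\eta/2)N$;
- **(c)** $1-x_t\le\rho_t(1-\max x_{1:t-1})$ for each $t\in\{\sigma_1,\dots,\sigma_n\}$.

We claim that, as $n\to\infty$,
$$
\liminf_N\mathbf E[v_{\sigma_n};\mathcal B]\ge(1-o(1))\delta_n.\tag{11}
$$

Let $(w_0,y_0,k_0)$ be the lowest point of $\Pi$ before time $1/e$. Let $\vartheta$ be the time of the next overall record, so $\mathbf P(\vartheta>w)=1/(ew)$ on $[1/e,1]$. The points above $y_0$, shifted down by $y_0$, form a copy $\Pi'$ of $\Pi$ independent of $(w_0,y_0,k_0,\vartheta)$.

Let $s_1<s_2<\dots$ be the in-group record times of $\Pi'$ in $[1/e,1]$, in the groups other than $k_0$. They form a Poisson process of intensity $(K-1)\,dw/w$, independent of $(w_0,y_0,\vartheta)$. On $[1/e,\vartheta)$, they are exactly the in-group record times of $\Pi$.

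Let $F$ be the event that there are exactly $n$ such times. Then $\mathbf P(F)=e^{1-K}(K-1)^n/n!$. Given $F$, the numbers $\log(1/s_j)$ are $n$ independent uniform variables on $[0,1]$, sorted. Their minimum $U=\log(1/s_n)$ has mean $1/(n+1)$ and second moment at most $2/(n+1)^2$. Thus
$$
\mathbf E[v(s_n);F,\ \vartheta>s_n]=\mathbf P(F)\,\mathbf E[U\mid F]/e=\delta_n.
$$

Given $F$, the limiting versions of (a)–(c) hold with probability $1-o(1)$:

- For (a), $w_0$ is uniform on $[0,1/e]$, and $\mathbf P(s_1\le1/e+n^{-2}\mid F)=O(1/n)$.
- For (b), the number of $s_j>1-\eta/2$ is binomial with mean at least $n^{1/4}/2$.
- For (c), the ratio to be bounded is $1+y'_j/y_0$, where $y_j'$ is the height in $\Pi'$ of the record at $s_j$. By Lemma A.1, the largest $y_j'$ has conditional mean $O(n)$, and the largest with $s_j>1-\eta$ has conditional mean $O(n^{1/4})$. The law of $y_0>0$ does not depend on $n$, so Markov's inequality suffices.

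Since $v(s_n)\le U$, the Cauchy–Schwarz inequality shows that the exceptions contribute $o(\mathbf P(F)/n)=o(\delta_n)$. Boundary cases have probability zero, so the coupling of Appendix A and Fatou's lemma give (11).

**Step 3: charging the bad event to the loss.** We show that the right side of (10) is at least $\mathbf E[v_{\sigma_n};\mathcal B]$ for every algorithm. By (b), $v_{\sigma_n}\le\eta$ on $\mathcal B$.

Suppose that $\mathcal B$ holds and $\tau\le\sigma_n$. If $R_\tau\ne1$, then $v_\tau-Q_\tau=v_\tau\ge v_{\sigma_n}$. If $R_\tau=1$, then (a) forces $\tau<T-Nn^{-1/2}$, so $v_\tau-Q_\tau\ge n^{-1/2}/2\ge\eta$. Hence the first term of (10) is at least $\mathbf E[v_{\sigma_n};\mathcal B,\tau\le\sigma_n]$.

Suppose instead that $\mathcal B$ holds and $\tau>\sigma_n$. Since $n=B+1$, one of $\sigma_1,\dots,\sigma_n$ was skipped without a comparison. Let $\mathcal S_{t,k}\in\mathcal H_{t-1}$ be the event that $\tau\ge t$ and the algorithm would not probe an in-group record of $G^k$ at step $t$. Define
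$$
E_{t,k}=\mathbf E\big[v_{\sigma_n};\ \mathcal B,\ \mathcal S_{t,k},\ g_t=k,\ t\in\{\sigma_1,\dots,\sigma_n\}\big],\qquad
P_{t,k}=\mathbf P(\mathcal S_{t,k},\ g_t=k,\ R_t=1).
$$
Then $\mathbf E[v_{\sigma_n};\mathcal B,\tau>\sigma_n]\le\sum_{t,k}E_{t,k}$, and $\sum_kP_{t,k}\le\mathbf P(\tau>t,R_t=1)$. It therefore suffices to prove
$$
E_{t,k}\le(t/N-v_t)^+P_{t,k}.\tag{12}
$$
By (a), $E_{t,k}=0$ unless $t\ge T+Nn^{-2}$, in which case $t/N-v_t\ge n^{-2}/2$. Since $x_t$ is uniform and independent of the past,
$$
\mathbf P\big(\mathcal S_{t,k},\ g_t=k,\ 1-x_t\le\rho_t(1-\max x_{1:t-1})\big)\le\rho_tP_{t,k}.\tag{13}
$$

If $t>(1-\eta)N$, then (c) and (13) give $E_{t,k}\le\eta\rho_tP_{t,k}=n^{-1/4}P_{t,k}$. Here $t/N-v_t\ge1-2\eta$, so (12) holds.

If $t\le(1-\eta)N$, let $\mathcal W$ be the event that at least $m$ candidates after step $(1-\eta/2)N$ are in-group records of the sequence restarted after step $(1-\eta)N$. This event is implied by (b), and it is independent of the first $t$ candidates. The number of such records converges in law to a Poisson variable of mean $K\log2$, so $\mathbf P(\mathcal W)\le K^m/m!$ for large $N$. By (c) and (13),
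$$
E_{t,k}\le n^2\frac{K^m}{m!}P_{t,k}\le\frac{n^{-2}}2P_{t,k}
$$
for large $n$. This proves (12).

Combining (10), (11) and $v_0\to1/e$ gives $1/e-\mathrm{OPT}\ge(1-o(1))\delta_n$. ∎
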